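\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem*{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\Im\relax\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dive}{div}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rg}{{\bf g}}
\newcommand{\rk}{{\bf k}}
\newcommand{\rh}{{\bf h}}
\newcommand{\tp}{{\sf T}}
\newcommand{\ii}{{\rm i}}

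\begin{document}

\title[Wick rotation by deformation of the Euclidean contour]{Wick rotation of the time variables by deformation of the Euclidean contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wrochna's theorem that the Green's function of a Wick-rotated Klein--Gordon operator continues holomorphically, in both time variables, to the Lorentzian two-point functions defined by Calder\'on operators. The continuation is constructed by bending the imaginary time axis into a broken line and solving a Dirichlet problem on it with the Lax--Milgram lemma. No analytic microlocal analysis is used, and the metric needs to be analytic in time only.
\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
On a stationary spacetime, the passage from Euclidean Green's functions to Lorentzian two-point functions is governed by the spectral theory of the Hamiltonian. For time-dependent metrics this tool is missing. G\'erard and Wrochna \cite{GW}, following an idea of G\'erard \cite{G}, nevertheless constructed two-point functions $\Lambda^\pm$ on analytic spacetimes from a Wick-rotated elliptic operator $K$, taking its \emph{Calder\'on projectors} as Cauchy data. Wrochna \cite[Thm.~4.6]{W} then proved, in a more general setting, that $\Lambda^\pm$ are boundary values of holomorphic continuations of the kernel of $K^{-1}$.

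The proof in \cite{W}, which is the only one we know, rests on a continuation result in one variable \cite[Prop.~5.2]{GW} that goes back to Schapira \cite{Sch}. A solution is split into boundary values of holomorphic functions, and the pieces are rotated, propagated by the hyperbolic equation, and continued again with the help of the analytic wave front set. The analytic Hadamard condition is established next. It provides a holomorphic function of two variables, which is finally matched with two one-variable continuations.

The purpose of this paper is to replace these steps by one coercivity estimate. Beyond Sobolev spaces and Cauchy's inequalities, the proof needs only the Lax--Milgram lemma, interior elliptic regularity and the smooth Cauchy problem for the Klein--Gordon equation. The results of \cite{GW,W} are not used.

The ingredients have well-known sources. Making a change of coordinates depend holomorphically on a parameter is the method of complex scaling and distortion \cite{AC,Hu}, and of the parameter trick for proving analyticity \cite{An}. The positivity of the imaginary part of the action is the scalar case of the \emph{allowability} of complex metrics \cite{LS,KS}. The closest idea is that of Kontsevich and Segal \cite[Sect.~5]{KS}, who reach analytic Lorentzian cobordisms through allowable deformations in the complexification. The same positivity is exploited for a rotation of the lapse in \cite{BN}, and analyticity of solutions of elliptic equations in a single direction is studied in \cite{JLW}. What we add is a family of contours with fixed boundary on which these ideas give the continuation of $K^{-1}$ all the way to real times.

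\subsection{Main result}
Near $\{0\}\times\Sigma$ in $\rr_t\times\Sigma$, consider a Lorentzian metric
\begin{equation}\label{eq:g}
\rg=-N^2(t)dt^2+\rh_{jk}(t)(dy^j+w^j(t)dt)(dy^k+w^k(t)dt)
\end{equation}
and a real potential $\mu(t)$, where the dependence on $y\in\Sigma$ is not displayed. The substitution $t=\ii s$ gives $\lambda(s)=\mu(\ii s)$ and the complex metric
\begin{equation}\label{eq:k}
\rk=N^2(\ii s)ds^2+\rh_{jk}(\ii s)(dy^j+\ii w^j(\ii s)ds)(dy^k+\ii w^k(\ii s)ds).
\end{equation}
The corresponding operators are
\[
P=-|\rg|^{-1/2}\p_a|\rg|^{1/2}\rg^{ab}\p_b+\mu,\qquad
K=-|\rk|^{-1/2}\p_a|\rk|^{1/2}\rk^{ab}\p_b+\lambda .
\]
We assume that the coefficients are analytic in time, and that $K$ is elliptic and has an inverse (Hypotheses \ref{hyp:coef} and \ref{hyp:inv}). Let $\Lambda^\pm$ be the bi-solutions of $P$ defined by the Calder\'on operators of $K^{-1}$, and put
\[
D^\pm_\delta=\{z\in\cc:\ |z|<\delta,\ \pm\Im z>0\}.
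\]

\begin{thmintro}[see Theorem \ref{thm:main}]
Let $Y\subset\Sigma$ be open and relatively compact; if $\Sigma$ is compact one can take $Y=\Sigma$. There are $\delta>0$ and holomorphic functions $F^\pm:D^\pm_\delta\times D^\mp_\delta\to\cD'(Y^2)$, smooth up to the boundary, such that on $Y^2$
\begin{equation}\label{eq:main}
\begin{aligned}
K^{-1}(s_1,s_2)&=F^\pm(\ii s_1,\ii s_2),&& 0<\pm s_1<\delta,\quad 0<\mp s_2<\delta,\\
\Lambda^\pm(t_1,t_2)&=F^\pm(t_1,t_2),&& |t_1|,|t_2|<\delta .
\end{aligned}
\end{equation}
\end{thmintro}

Compared with \cite[Thm.~4.6]{W}, this dispenses with analyticity in $y$ and with the positivity and global assumptions on $K^{-1}$, and temperate growth is improved to smoothness up to the boundary. The statement in \cite{W} is printed with values in $\cD'(\Sigma^2)$ even for non-compact $\Sigma$, and with a domain of holomorphy bordering all of $\rr^2$. Its proof is local in both respects, and Section \ref{sec:ex} shows that the statement has to be read in this way: both global readings are false in general.

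The idea is visible for $P=\p_t^2-\Delta$. Along the ray $z=\zeta s$, $s>0$, the action is $\int(-\zeta^{-1}|\p_su|^2+\zeta|\nabla u|^2)$, and its imaginary part is
\[
\Im\zeta\int\big(|\zeta|^{-2}|\p_su|^2+|\nabla u|^2\big).
\]
This is coercive for every $\zeta$ in the upper half-plane. Variable coefficients are real on the real axis, so they contribute errors of size $s\Im\zeta$, which are harmless for small $s$ however close the ray is to that axis. Solving a Dirichlet problem along a broken line through $z$ therefore defines operators $T^\pm(z)$ that continue solutions of $Kv=0$ from $\{\pm s>0\}$ to the time $z$. We then simply set
\[
F^\pm(z_1,z_2)=T^\pm(z_1)\,K^{-1}\,T^\mp(z_2)^\tp .
\]

\subsection{Summary}
Section \ref{sec:setup} contains the hypotheses and the definition of $\Lambda^\pm$. The operators $T^\pm(z)$ are constructed in Section \ref{sec:one}. In Section \ref{sec:two} we prove the theorem and then check the commutation relation and the positivity of $\Lambda^\pm$. The examples in Section \ref{sec:ex} are not needed for the proof.

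\section{Calder\'on operators and two-point functions}\label{sec:setup}

\subsection{Geometric setup}
Let $\Sigma$ be a smooth manifold, identified with $\{0\}\times\Sigma$. In \eqref{eq:g}, $N>0$ and $\rh$ is Riemannian. We write $M$ for the domain of dependence of $\Sigma$, a globally hyperbolic spacetime. Let $\kappa(s,y)=(-s,y)$; the same letter denotes the pullback of functions. The complex metric $\rk$ and the function $\lambda$ are smooth on a $\kappa$-invariant open neighborhood $X$ of $\Sigma$ in $\rr_s\times\Sigma$, with $\kappa^*\rk=\overline{\rk}$ and $\kappa^*\lambda=\overline\lambda$. We put $\Omega^\pm=X\cap\{\pm s>0\}$.

\begin{hypothesis}\label{hyp:coef}
{\rm (i)} $N,w,\rh,\mu$ extend smoothly to a neighborhood of $\{0\}\times\Sigma$ in $\cc\times\Sigma$, holomorphically in $z=t+\ii s$. Near $\Sigma$, $\rk$ is given by \eqref{eq:k} and $\lambda(s)=\mu(\ii s)$.

{\rm (ii)} On $X$ we have $\det\rk>0$, and $\rk^{-1}(\xi,\xi)\notin\,]-\infty,0]$ for every real covector $\xi\ne0$.
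\end{hypothesis}

Part (i) holds in the real-analytic setting of \cite{W}. Part (ii) is \cite[Hyp.~2.1]{W}, and it makes $K$ elliptic.

On $\Sigma$ we use the norms and the density $d\sigma$ of $\rh(0)$, and $\nabla$ is the differential in $y$. For $z$ near $0$ let
\[
\rho=N\Big(\frac{\det\rh}{\det\rh(0)}\Big)^{1/2},\quad a=\rho N^{-2},\quad b=aw,\quad c=\rho\,\rh^{-1}-a\,w\otimes w,\quad m=\rho\mu .
\]
Near $\Sigma$ the volume density of $\rk$ is $dV_\rk=\rho(\ii s)\,ds\,d\sigma$. The operator
\[
P_z=\rho^{-1}\big(\p_za\p_z-\p_z\,b\cdot\nabla-\dive b\,\p_z-\dive c\nabla+m\big)
\]
is $P$ on the real axis and $K$ on the imaginary axis. The operator $\rho P_z$ corresponds to the bilinear form
\begin{equation}\label{eq:action}
\int\big(-a\,\p_zu\,\p_zv+b\cdot(\p_zu\nabla v+\p_zv\nabla u)+c(\nabla u,\nabla v)+m\,uv\big)\,dz\,d\sigma .
\end{equation}
The properties of the coefficients that drive the proof are:
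\begin{equation}\label{eq:signs}
a,b,c,m\ \text{ are real for real }z,\qquad a(0)>0,\qquad c(0)\ \text{ is positive definite}.
\end{equation}
For the last one, note that at $s=0$ and for real $\xi\in T^*\Sigma\setminus 0$, the number $c(\xi,\xi)=\rho\,\rk^{-1}(\xi,\xi)$ is real, hence positive by (ii).

Cauchy data are taken with respect to
\[
\nu=\ii^{-1}N(0)^{-1}\big(\p_z-w(0)\cdot\nabla\big).
\]
On the real axis, $\ii\nu$ is the future unit normal to $\Sigma$. On the imaginary axis, $\nu$ becomes $n=-N(0)^{-1}(\p_s-\ii w(0)\cdot\nabla)$, the outer unit normal of $\Omega^+$ for $\rk$.

\subsection{Inverses of $K$}
We use the pairings $\langle u,v\rangle=\int_Xuv\,dV_\rk$ and $(u|v)=\langle\overline u,v\rangle$, and their analogues on $\Sigma$ and $M$. Transposes with respect to the bilinear pairings are denoted by $\tp$, and adjoints by $*$. Thus $K^\tp=K$. The next assumption is \cite[Hyp.~2.6(i)]{W}.

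\begin{hypothesis}\label{hyp:inv}
There is a continuous operator $R=K^{-1}:H^{-1}_{\rm c}(X)\to H^1_\loc(X)$ with $KR=1$ on $H^{-1}_{\rm c}(X)$ and $RK=1$ on $H^1_{\rm c}(X)$.
\end{hypothesis}

By transposition $R^\tp$ has the same properties. Elliptic regularity, i.e.\ the implication $Ku\in H^r_\loc\Rightarrow u\in H^{r+2}_\loc$, shows that $R^\tp:\ccf(X)\to C^\infty(X)$. So $R$ extends by duality to compactly supported distributions, and still $KR=1$.

For open $Y\Subset\Sigma$ and small $s$, let $\tau_s:H^1_\loc(X)\to L^2(Y)$ be the trace $v\mapsto v(s,\cdot)$. We identify operators with their Schwartz kernels. The kernel of $R$ with respect to $dV_\rk$ is then, on $Y^2$,
\begin{equation}\label{eq:kernel}
K^{-1}(s_1,s_2)=\tau_{s_1}R\,\tau_{s_2}^\tp .
\end{equation}

\subsection{Two-point functions}\label{ss:tpf}
Let $\gamma u=(u,nu)|_\Sigma$, and let $\gamma^\pm$ be the same trace taken as a limit from $\Omega^\pm$. The Calder\'on operators of \cite{W} act on $\ccf(\Sigma)^2$ by
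\[
C^\pm=\mp\gamma^\pm R\gamma^*S,\qquad
S=\begin{pmatrix}2\ii(\Im n)^*&-1\\1&0\end{pmatrix}.
\]
The existence of the one-sided traces in $\cD'(\Sigma)^2$ will come out of the proof of Theorem \ref{thm:main}. Put $q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=-\gamma^*Sq$. Since $n=\overline n+2\ii\Im n$, we have for $f=(f_0,f_1)$
\begin{equation}\label{eq:J}
\langle Jf,u\rangle=\int_\Sigma(f_0\,u-f_1\,nu)\,d\sigma,\qquad
\Lambda^\pm_\Sigma:=\pm C^\pm q=\gamma^\pm RJ .
\end{equation}

We recall the standard facts on the Cauchy problem; see \cite[Ch.~3]{BGP}, from which the distributional versions follow by duality. For $f\in\cD'(\Sigma)^2$ there is a unique solution $u=Uf$ of $Pu=0$ on $M$ with $(u,\nu u)|_\Sigma=f$. It is smooth in $t$ with values in distributions. The speed of propagation is finite: if $Y\Subset Y'$, a solution on $]-\delta,\delta[\,\times Y'$ with zero data vanishes on $]-\delta',\delta'[\,\times Y$, for some $\delta'>0$ independent of the solution. Finally $U^*:\ccf(M)\to\ccf(\Sigma)^2$, and $UqU^*=\ii G$, where $G$ is the retarded minus the advanced propagator.

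The distributions $\Lambda^\pm$ are defined as in \cite[Prop.~3.2]{W}:
\[
\Lambda^\pm=\pm UC^\pm qU^*=U\Lambda_\Sigma^\pm U^*\in\cD'(M^2).
\]
Since $P$ is real and $\overline\nu=-\nu$ on the real axis, $\Lambda^\pm$ is the bi-solution with Cauchy data
\begin{equation}\label{eq:data}
\nu_1^\alpha(-\nu_2)^\beta\Lambda^\pm|_{t_1=t_2=0}=(\Lambda^\pm_\Sigma)_{\alpha\beta},\qquad\alpha,\beta\in\{0,1\},
\end{equation}
where $\nu_j$ acts in the $j$-th variable.

\section{Wick rotation in one time variable}\label{sec:one}

\subsection{The contours}
Fix an open set $Y\Subset\Sigma$ and $\chi\in\ccf(\Sigma;[0,1])$ with $\chi=1$ on $Y$. For small $\delta>0$, the lens
\[
L=\{(s,y):\ 0<s<2\delta\chi(y)\}
\]
is relatively compact in $X$. Let $L_1$ and $L_2$ be its halves where $s<\delta\chi(y)$ and $s>\delta\chi(y)$, respectively. For $z\in D^+_\delta$ we put $\zeta=z/\delta$ and
\[
Z(s,y)=\ii s+(\zeta-\ii)\,\theta(s,y),\qquad
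\theta(s,y)=\max\big(0,\min(s,\,2\delta\chi(y)-s)\big).
\]
Thus $Z=\ii s$ outside $L$. For $y\in Y$ and $0\le s\le2\delta$, $Z$ runs along the broken line from $0$ through $z$ to $2\ii\delta$, and passes through $z$ at $s=\delta$.

Write $\omega=\p_sZ$. On $L_1$ we have $Z=\zeta s$, so $\omega=\zeta$ and $\nabla Z=0$. On $L_2$ we have $\omega=2\ii-\zeta$, so $\Im\omega>1$, and $\nabla Z=2\delta(\zeta-\ii)\nabla\chi$. In both cases
\begin{equation}\label{eq:Z}
\begin{gathered}
\Im\zeta\le\Im\omega\le|\omega|\le3,\\
|Z|+|\nabla Z|\le C\delta,\qquad |\Im Z|+|\Im\nabla Z|\le C\delta\Im\omega,
\end{gathered}
\end{equation}
with $C$ independent of $\delta$ and $z$.

We pull back \eqref{eq:action} to this contour. That is, we evaluate $a,b,c,m$ at $(Z(s,y),y)$ and substitute
\begin{equation}\label{eq:subst}
\p_z\mapsto\omega^{-1}\p_s,\qquad\nabla\mapsto\nabla-\omega^{-1}(\nabla Z)\p_s,\qquad dz\mapsto\omega\,ds .
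\end{equation}
The result is the bilinear form on $H^1(L)$
\begin{multline*}
Q_z(u,v)=\int_L\Big(-\frac{\tilde a}{\omega}\,\p_su\,\p_sv+\tilde b\cdot(\p_su\nabla v+\p_sv\nabla u)\\
+\omega\,c(\nabla u,\nabla v)+\omega m\,uv\Big)\,ds\,d\sigma,
\end{multline*}
where $\tilde a=a+2b\cdot\nabla Z-c(\nabla Z,\nabla Z)$ and $\tilde b=b-c\nabla Z$. Its coefficients are holomorphic in $z\in D^+_\delta$ with values in $L^\infty(L)$, and they are bounded by $C/\Im\zeta$.

\subsection{Coercivity}
Let $V$ be the Hilbert space of those $u\in H^1(\rr\times\Sigma)$ that vanish almost everywhere outside $L$.

\begin{lemma}\label{lem:coercive}
If $\delta$ is small enough, there is $C>0$ such that
\[
\Im Q_z(u,\overline u)\ge C^{-1}\Im\zeta\,\|u\|_{H^1}^2,\qquad u\in V,\ z\in D^+_\delta .
\]
\end{lemma}

\begin{proof}
The coefficients $\tilde a,\tilde b,c,m$ are holomorphic functions of $(Z,\nabla Z)$, real when these arguments are real. By \eqref{eq:Z} their imaginary parts are $O(\delta\Im\omega)$, while $\Re\tilde a=a(0)+O(\delta)$ and $\Re c=c(0)+O(\delta)$. Moreover $\p_su\nabla\overline u+\p_s\overline u\nabla u$ is real and $c$ is symmetric. Hence the imaginary part of the integrand of $Q_z(u,\overline u)$ equals $\Im\omega$ times
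\[
\frac{a(0)+O(\delta)}{|\omega|^{2}}\,|\p_su|^2+O(\delta)|\p_su||\nabla u|+\big(c(0)+O(\delta)\big)(\nabla u,\nabla\overline u)+O(1)|u|^2 .
\]
By \eqref{eq:signs} and $|\omega|\le3$, for small $\delta$ this is at least $C^{-1}(|\p_su|^2+|\nabla u|^2)-C|u|^2$, with $C$ independent of $\delta$ and $z$.

For almost every $y$, the function $u(\cdot,y)$ vanishes at $s=0$ and at $s=2\delta\chi(y)$. Poincar\'e's inequality in $s$ therefore gives $\int_{L_j}|u|^2\le\delta^2\int_{L_j}|\p_su|^2$ for $j=1,2$. Since $\Im\omega$ is constant on each $L_j$, the term $-C|u|^2$ is absorbed for small $\delta$. It remains to use $\Im\omega\ge\Im\zeta$.
\end{proof}

\subsection{The continuation operators}
From now on $\delta$ is fixed and small, and constants may depend on it. Put $L^+=L$ and $L^-=\kappa(L)$.

\begin{proposition}\label{prop:T}
There are holomorphic families of bounded operators
\[
T^\pm(z):H^1(L^\pm)\to L^2(Y),\qquad z\in D^\pm_\delta,
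\]
with $\|T^\pm(z)\|\le C|\Im z|^{-2}$ and the following property. If $v\in H^1_\loc(X)$ and $Kv=0$ in $\Omega^\pm$, then $T^\pm(\ii r)v=\tau_rv$ for $0<\pm r<\delta$.
\end{proposition}

\begin{proof}
The substitution $z\mapsto-z$ preserves \eqref{eq:signs}, so it suffices to construct $T^+$. By Lemma \ref{lem:coercive} and the Lax--Milgram lemma, $Q_z$ defines an isomorphism of $V$ onto its dual, whose inverse has norm at most $C/\Im z$. The inverse is holomorphic in $z$ because $Q_z$ is. Hence for $v\in H^1(L)$ the Dirichlet problem
\begin{equation}\label{eq:dir}
v_z-v\in V,\qquad Q_z(v_z,\varphi)=0\quad\text{for all }\varphi\in V
\end{equation}
has a unique solution $v_z$. It is holomorphic in $z$, and $\|v_z\|_{H^1(L)}\le C(\Im z)^{-2}\|v\|_{H^1(L)}$. As $]0,2\delta[\,\times Y\subset L$, we can define
\[
T^+(z)v=\tau_\delta v_z .
\]

Now let $z=\ii r$ with $0<r<\delta$, and let $Kv=0$ in $\Omega^+$. Then $Z=\ii\phi$, where $\phi=s+(r/\delta-1)\theta$ is real and $\p_s\phi\ge r/\delta$. The map $\Phi(s,y)=(\phi(s,y),y)$ is bi-Lipschitz, preserves $L$, and is the identity outside $L$. Consequently $v\circ\Phi-v\in V$, and $\varphi\mapsto\varphi\circ\Phi$ is a bijection of $V$. In this case \eqref{eq:subst} is just the chain rule for $\Phi$, so
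\[
Q_{\ii r}(v\circ\Phi,\varphi\circ\Phi)=\ii\langle Kv,\varphi\rangle,\qquad\varphi\in V .
\]
The right-hand side vanishes, since $\varphi$ is the $H^1$-limit of its translates $\varphi(s-\varepsilon,y)$, which are compactly supported in $\Omega^+$. By uniqueness in \eqref{eq:dir}, $v_{\ii r}=v\circ\Phi$. Since $\phi(\delta,y)=r$ for $y\in Y$, we get $T^+(\ii r)v=\tau_rv$.
\end{proof}

\section{Wick rotation in two time variables}\label{sec:two}

\subsection{Continuation of the Green's function}
We regard $T^\pm(z)$ as acting on $H^1_\loc(X)$ by restriction. Its transpose then maps $L^2(Y)$ to elements of $H^{-1}_{\rm c}(X)$ supported in the closure of $L^\pm$. So the formula
\begin{equation}\label{eq:F}
F^\pm(z_1,z_2)=T^\pm(z_1)\,R\,T^\mp(z_2)^\tp
\end{equation}
defines bounded operators on $L^2(Y)$, holomorphic on $D^\pm_\delta\times D^\mp_\delta$, with
\begin{equation}\label{eq:bound}
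\|F^\pm(z_1,z_2)\|\le C\,|\Im z_1\Im z_2|^{-2}.
\end{equation}

\begin{lemma}\label{lem:eucl}
We have $F^\pm(\ii s_1,\ii s_2)=K^{-1}(s_1,s_2)$ for $0<\pm s_1<\delta$ and $0<\mp s_2<\delta$. Moreover $P_{z_1}F^\pm=P_{z_2}F^\pm=0$ on $D^\pm_\delta\times D^\mp_\delta$, in the sense of $\cD'(Y^2)$.
\end{lemma}

\begin{proof}
Since $KR=1$, the functions in the range of $R\,T^\mp(\ii s_2)^\tp$ solve $Kv=0$ in $\Omega^\pm$. Since $KR^\tp=1$, those in the range of $R^\tp\tau_{s_1}^\tp$ solve $Kv=0$ in $\Omega^\mp$. Two applications of Proposition \ref{prop:T} give
\[
F^\pm(\ii s_1,\ii s_2)=\tau_{s_1}R\,T^\mp(\ii s_2)^\tp
=\big(T^\mp(\ii s_2)R^\tp\tau_{s_1}^\tp\big)^\tp=\tau_{s_1}R\,\tau_{s_2}^\tp ,
\]
which is \eqref{eq:kernel}. Off the diagonal, the kernel of $R$ is annihilated by $K$ in each variable. So the holomorphic functions $P_{z_j}F^\pm$ vanish when $z_1,z_2$ are imaginary, and hence identically.
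\end{proof}

The next lemma is the usual argument that trades normal derivatives for tangential ones; compare \cite[Sects.~3.1, 4.4]{H}.

\begin{lemma}\label{lem:smooth}
As a $\cD'(Y^2)$-valued function, $F^\pm$ extends smoothly to the closure of $D^\pm_{\delta/2}\times D^\mp_{\delta/2}$.
\end{lemma}

\begin{proof}
Since $a\neq0$, the equations $P_{z_j}F^\pm=0$ can be solved for $\p_{z_j}^2F^\pm$. By induction, for every multi-index $\alpha$,
\[
\p_z^\alpha F^\pm=\sum_{\beta\in\{0,1\}^2}A_{\alpha\beta}(z)\,\p_z^\beta F^\pm,
\]
where the $A_{\alpha\beta}(z)$ are differential operators in $(y_1,y_2)$ with smooth coefficients, holomorphic for $|z_1|,|z_2|<\delta$. Pair this with $\varphi\in\ccf(Y^2)$ and move $A_{\alpha\beta}(z)$ onto $\varphi$. Cauchy's inequalities and \eqref{eq:bound} give
\[
|\p_z^\alpha\langle F^\pm,\varphi\rangle|\le C_\alpha|\Im z_1\Im z_2|^{-3}\quad\text{on }D^\pm_{\delta/2}\times D^\mp_{\delta/2},
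\]
uniformly for $\varphi$ in bounded sets. The exponent does not depend on $\alpha$.

If $f$ is holomorphic on $D^+_{\delta/2}$ and $|f^{(j)}(z)|\le A(\Im z)^{-3}$ for $j\le4$, then $|f|\le CA$. Indeed, the remainder in Taylor's formula at $z_0=\ii\delta/4$ is
\[
\tfrac16(z-z_0)^4\int_0^1(1-r)^3f^{(4)}\big(z_0+r(z-z_0)\big)\,dr,
\]
and $\Im(z_0+r(z-z_0))\ge(1-r)\delta/4$. The same holds on $D^-_{\delta/2}$. Applying this first in $z_1$ and then in $z_2$, we find that every derivative of $\langle F^\pm,\varphi\rangle$ is bounded, uniformly for $\varphi$ in bounded sets. The domain is convex, so all derivatives extend continuously to its closure.
\end{proof}

\subsection{The boundary values}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:coef} and \ref{hyp:inv}. Then $C^\pm$ and $\Lambda^\pm$ are well defined. For every open $Y\Subset\Sigma$ there are $\delta>0$ and holomorphic functions $F^\pm:D^\pm_\delta\times D^\mp_\delta\to\cD'(Y^2)$, smooth up to the boundary, that satisfy \eqref{eq:main}.

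In particular, with $I=\,]-\delta,\delta[$ and $\Gamma=\{s_1>0,\ s_2<0\}$, the function $F^\pm$ is temperate on a tuboid of profile $I^2\pm\ii\Gamma$ in the sense of \cite[Sect.~4.2]{W}, and $\Lambda^\pm(t_1,t_2)=F^\pm((t_1,t_2)\pm\ii\Gamma0)$ on $(I\times Y)^2$.
\end{theorem}

\begin{proof}
Choose an open set $Y'$ with $Y\Subset Y'\Subset\Sigma$, and define $F^\pm$ by \eqref{eq:F} for $Y'$. After halving $\delta$, Lemmas \ref{lem:eucl} and \ref{lem:smooth} give the smoothness and the first line of \eqref{eq:main}. They also show that $F^\pm(t_1,t_2)$ is a bi-solution of $P$. We compute its Cauchy data.

Let $f\in\ccf(Y')^2$, and let $\psi$ be a test function on $\{0<\pm s<\delta\}\times Y'$. Then $\langle RJf,\psi\rangle=\langle Jf,R^\tp\psi\rangle$. The function $R^\tp\psi$ is smooth across $\Sigma$, so its traces can be taken from $\Omega^\mp$, where the kernel of $R$ is given by $F^\pm$. By \eqref{eq:J} this yields, on $Y'$,
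\[
(RJf)(s_1,\cdot)=\sum_{\beta=0,1}\big((-\nu_2)^\beta F^\pm\big)(\ii s_1,0)f_\beta,\qquad 0<\pm s_1<\delta .
\]
The right-hand side is smooth up to $s_1=0$ with values in $\cD'(Y')$. As $Y'$ can be arbitrarily large, the traces $\gamma^\pm RJf$ exist, so $C^\pm$ and $\Lambda^\pm$ are well defined. Moreover, on $Y'\times Y'$,
\begin{equation}\label{eq:dataF}
(\Lambda_\Sigma^\pm)_{\alpha\beta}=\big(\nu_1^\alpha(-\nu_2)^\beta F^\pm\big)(0,0).
\end{equation}
By \eqref{eq:data}, the bi-solutions $F^\pm(t_1,t_2)$ and $\Lambda^\pm(t_1,t_2)$ have the same Cauchy data on $Y'\times Y'$. Finite speed of propagation, applied in each variable in turn, shows that they agree on $(I\times Y)^2$ once $\delta$ is decreased.
\end{proof}

\begin{remark}\label{rem:glue}
By the identity theorem, the functions $F^\pm$ obtained for different $Y$ agree on overlaps. The size of $\delta$ depends only on $\nabla\chi$, on bounds for the coefficients and on the room available in $X$ and $M$. Suppose for instance that $\rh(0)$ is complete, that $X$ and $M$ contain a slab $]-r,r[\,\times\Sigma$, that $a,b,c,m$ are holomorphic and bounded for $|z|<r$, and that $a(0)$, $c(0)$ are bounded below, all uniformly on $\Sigma$. Then one can take $|\nabla\chi|\le1$, a single $\delta$ serves for all $Y$, and $F^\pm$ takes values in $\cD'(\Sigma^2)$.
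\end{remark}

\subsection{Commutation relation and positivity}
The name \emph{two-point functions} refers to two further properties of $\Lambda^\pm$, stated in \cite[Prop.~3.2]{W}. Theorem \ref{thm:main} does not depend on them, but it gives short proofs of both. Put
\[
e^\pm(v,u)=\int_{\Omega^\pm}\big(\rk^{-1}(d\overline v,du)+\lambda\overline vu\big)\,dV_\rk .
\]

\begin{hypothesis}\label{hyp:pos}
{\rm (i)} $\Re e^\pm(v,v)\ge0$ for all $v\in\ccf(X)$.

{\rm (ii)} There are $\kappa$-invariant $\chi_j\in\ccf(X;\rr)$, equal to $1$ on any given compact set for large $j$, such that $(v|\chi_j[K,\chi_j]u)_{\Omega^\pm}\to0$ for $u\in\Ran K^{-1}$ and $v\in\{u,\kappa u\}$.
\end{hypothesis}

These are the remaining parts of \cite[Hyp.~2.6]{W}. There the limit in (ii) is printed with an integral over $X$ and with $u,v\in\Ran K^{-1}$, but the proof of \cite[Thm.~2.14]{W} applies it over $\Omega^\pm$ and to reflected functions. We have stated it in the form in which it is applied, and do not claim that the printed form implies this one. It is used only for the positivity below, whose proof adapts the classical argument for reflection positivity, cf.~\cite{JR}.

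\begin{proposition}\label{prop:state}
Under Hypotheses \ref{hyp:coef} and \ref{hyp:inv}, $\Lambda^+-\Lambda^-=\ii G$. If Hypothesis \ref{hyp:pos} holds as well, then $\Lambda^\pm\ge0$.
\end{proposition}

\begin{proof}
Let $f\in\ccf(\Sigma)^2$ and $u=RJf$. Since $Ku=Jf\in H^{-2}_{\rm c}(X)$, we have $u\in L^2_\loc(X)$. Write $(g_0,g_1)=\gamma^+u-\gamma^-u$. For $\psi\in\ccf(X)$, Green's formula on $\Omega^+$ and $\Omega^-$ gives
\[
\int_\Sigma(f_0\psi-f_1\,n\psi)\,d\sigma=\langle u,K\psi\rangle=\int_\Sigma(g_1\psi-g_0\,n\psi)\,d\sigma .
\]
Hence $\Lambda^+_\Sigma-\Lambda^-_\Sigma=q$, and $\Lambda^+-\Lambda^-=UqU^*=\ii G$.

For positivity we treat $\Lambda^+$; for $\Lambda^-$, exchange $\Omega^+$ and $\Omega^-$. Let $\psi\in\ccf(\Omega^+)$, and put $u=R\kappa\psi$, $u_j=\chi_ju$ and $r_j=[K,\chi_j]u$. For large $j$ we have $Ku_j=\kappa\psi+r_j$. Test this equation with the even function $u_j(|s|,y)$. The symmetry $e^-(\kappa v,\kappa v')=\overline{e^+(v',v)}$ and Hypothesis \ref{hyp:pos}(ii) give
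\[
e^+(u_j,u_j)+\overline{e^+(\kappa u_j,u_j)}=(u|\psi)+(u_j|r_j)_{\Omega^+}+(\kappa u_j|r_j)_{\Omega^-}\longrightarrow(u|\psi).
\]
Since $\kappa u_j-u_j$ vanishes on $\Sigma$, we also have
\[
e^+(\kappa u_j,u_j)-e^+(u_j,u_j)=(\kappa u_j-u_j|r_j)_{\Omega^+}\longrightarrow0 .
\]
Therefore $(u|\psi)=\lim2\Re e^+(u_j,u_j)\ge0$, that is, $(\psi|R\kappa\psi)\ge0$.

Now let $\vartheta_\varepsilon\in\ccf(]0,\varepsilon[)$ be non-negative with integral $1$, and define $\psi_\varepsilon\in\ccf(\Omega^+)$ by
\[
(\psi_\varepsilon|v)=\int\vartheta_\varepsilon(s)\big(\overline{f_0}\,v+\overline{f_1}\,nv\big)\,ds\,d\sigma .
\]
For small $s_1,s_2>0$ the kernel of $R\kappa$ is $F^+(\ii s_1,-\ii s_2)$. Since $\overline n\kappa=-\kappa n$, Lemma \ref{lem:smooth} and \eqref{eq:dataF} show that $(\psi_\varepsilon|R\kappa\psi_\varepsilon)\to(f|\Lambda^+_\Sigma f)$. Thus $\Lambda_\Sigma^+\ge0$, and $\Lambda^+=U\Lambda^+_\Sigma U^*\ge0$.
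\end{proof}

\section{The domain of holomorphy}\label{sec:ex}

The following examples show that the continuation is in general local in both time and space. In each of them $\mu=1$, $M=X=\rr\times\Sigma$, and $\rg$ and $\rk$ are flat metrics in sheared coordinates. We take for $K^{-1}$ the usual inverse of $1-\Delta$. Its range consists of exponentially decaying functions, so all hypotheses of this paper and of \cite{W} hold, with cutoffs $\chi_j$ that vary on the scale $j$.

Suppose that $F^+$ is a $\cD'(\Sigma^2)$-valued holomorphic function on a connected open set $D\subset\{\Im z_1>0>\Im z_2\}$, equal to $K^{-1}$ on a non-empty open set of imaginary points. The pairings computed below are holomorphic for $\Im z_1>0>\Im z_2$, so the formulas for them hold throughout $D$. At each point of $D$ they must grow at most polynomially in the Fourier index $p$.

\begin{example}
Let $\Sigma=\mathbb S^1_x$ and $\rg=-dt^2+(d(x+t^2))^2$. With $E=(1+p^2)^{1/2}$, $p\in\mathbb Z$,
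\[
\big\langle F^+(z_1,z_2),e^{-\ii p(x_1-x_2)}\big\rangle=\frac{\pi}{E}\,e^{\ii E(z_1-z_2)+\ii p(z_1^2-z_2^2)} .
\]
At $z_1=\overline{z_2}=t+\ii s$ this equals $\pi E^{-1}e^{-2s(E+2pt)}$, which grows exponentially as $p\to-\infty$ if $t>1/2$. So $D$ cannot be a tuboid of profile $\rr^2+\ii\Gamma$, although $\Sigma$ is compact.
\end{example}

\begin{example}
Let $\Sigma=\mathbb S^1_x\times\rr_y$ and $\rg=-dt^2+(d(x+t^2y))^2+dy^2$. Let $\varphi\in\ccf(]\ell,\ell+1[)$ be non-negative with integral $1$. With $E=(1+p^2+\eta^2)^{1/2}$, the pairing of $F^+(z_1,z_2)$ with $e^{-\ii p(x_1-x_2)}\varphi(y_1)\varphi(y_2)$ is
\[
\int_\rr\frac{e^{\ii E(z_1-z_2)}}{2E}\,\widehat\varphi(-\eta-pz_1^2)\,\widehat\varphi(\eta+pz_2^2)\,d\eta .
\]
At $z_1=\overline{z_2}=z=t+\ii s$ the integrand is $(2E)^{-1}e^{-2sE}|\widehat\varphi(-\eta-pz^2)|^2\geq0$. Let $t>0$ and $p<0$. On the interval $|\eta+p\Re z^2|\le1$ we have
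\[
|\widehat\varphi(-\eta-pz^2)|\ge\cos(1)\,e^{2|p|ts\ell},\qquad E\le2+|p|(1+|z|^2).
\]
So the pairing grows exponentially as $p\to-\infty$, provided that $2t\ell>1+|z|^2$. As $\ell$ is arbitrary, $D$ contains no point $(z,\overline z)$ with $\Re z>0$. Thus no $\cD'(\Sigma^2)$-valued continuation exists near any point $(\ii s,-\ii s)$, and the dependence of $\delta$ on $Y$ in Theorem \ref{thm:main} cannot be removed without a uniformity assumption such as that of Remark \ref{rem:glue}.
\end{example}

\end{document}
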